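\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Add}{Add}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FMP}{\mathrm{FMP}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\SCH}{\mathrm{SCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Foreman's maximality principle at singular cardinals]{Indestructible scales and Foreman's maximality principle at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

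\begin{abstract}
We show that, relative to a supercompact cardinal, the singular cardinals hypothesis can fail at every singular cardinal while the universe satisfies the covering lemma in all of its cardinal preserving extensions. In our model, a forcing notion which adds a countable sequence of ordinals adds a real or collapses a cardinal, and a forcing notion which adds a subset of a singular cardinal adds a bounded subset of it or collapses a cardinal. Thus Foreman's maximality principle can hold at all singular cardinals at once, together with the global failure of the singular cardinals hypothesis which the principle demands.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Foreman's maximality principle} \cite{FMS} states that every non-trivial forcing notion adds a real or collapses a cardinal. Its consistency has been open since 1986. For an uncountable cardinal $\lambda$, let $\FMP(\lambda)$ be the assertion: ``a forcing notion which adds a new subset of $\lambda$ adds a new bounded subset of $\lambda$ or collapses a cardinal''. Looking at the least cardinal which gets a new subset, we see that Foreman's principle is the conjunction of all the $\FMP(\lambda)$.

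At successor cardinals the principle has been approached by specializing trees. Todorcevic \cite{T} obtained $\FMP(\aleph_1)$ in this way. Golshani and Shelah \cite{GS} treated $\aleph_2$ and other double successors, one at a time, and Mohammadpour and Veli\v{c}kovi\'c \cite{MV} obtained $\FMP(\aleph_1)$ and $\FMP(\aleph_2)$ together. For restricted classes of forcing notions there are global results of Golshani and Hayut \cite{GH}.

At a singular cardinal $\chi$ the difficulty is of another kind. If $0^\sharp$ does not exist, then $\FMP(\chi)$ follows from Jensen's covering lemma. But Foreman's principle, applied to $\Add(\chi^+,1)$, gives $2^\chi>\chi^+$. So it requires the singular cardinals hypothesis, $\SCH$, to fail at every singular strong limit cardinal. Such failures are produced by Prikry type forcing, which tends to violate $\FMP(\chi)$. For example, the even terms of a Prikry sequence form a Prikry sequence, and the odd terms can be forced over the model which they generate, with no new bounded sets and no collapse. See also \cite{GG} for recent work on adding fresh subsets of $\aleph_\omega$. It is therefore natural to ask whether the two demands which the principle makes on singular cardinals already contradict each other. We show that they do not, by proving a covering lemma over a model in which $\SCH$ fails everywhere.

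\begin{theorem}\label{main}
Assume $\GCH$ and let $\kappa$ be $\kappa^{+3}$-supercompact. Then some generic extension has a rank initial segment $V^*\models\ZFC$ with the following properties:

$(a)$ In $V^*$, every uncountable limit cardinal $\chi$ is a singular strong limit cardinal, and $2^\chi=\chi^{++}$.

$(b)$ If $W$ is an outer model of $V^*$ with the same cardinals, then every infinite set of ordinals in $W$ is contained in a set in $V^*$ of the same cardinality.
\end{theorem}

There is no restriction on how $W$ is obtained, or on its continuum function. Clause $(b)$ is deduced in $\ZFC$ from a combinatorial statement which holds in $V^*$, so it also holds inside $V^*$ as a statement about set forcing.

\begin{theorem}\label{main2}
The model $V^*$ satisfies the following:

$(a)$ For every infinite cardinal $\theta$, a forcing notion which adds a $\theta$-sequence of ordinals adds a subset of $\theta$ or collapses a cardinal. In particular, Foreman's principle holds for all forcing notions which add a countable sequence of ordinals.

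$(b)$ $\FMP(\chi)$ holds for every singular cardinal $\chi$.

$(c)$ A non-trivial generic extension with the same reals and the same cardinals contains a new cofinal branch of a ground model tree whose height and size are the same successor cardinal.
\end{theorem}

\begin{remark}
$(1)$ We do not settle Foreman's principle itself. It fails in $V^*$ at successor cardinals, since for instance $V^*$ satisfies $\mathrm{CH}$.

$(2)$ Theorem \ref{main}$(b)$, and with it Theorem \ref{main2}, passes to every cardinal preserving extension of $V^*$. So in all these models, what is left of Foreman's principle is a problem about trees of the kind studied in \cite{T,GS,MV}.
\end{remark}

The global failure of $\SCH$ was first obtained by Foreman and Woodin \cite{FW}. Our forcing has the shape of that of Cummings \cite{C92}: it is Radin forcing \cite{R} with interleaved collapses, controlled by guiding generics in the manner of Woodin. The passage from scales to covering is Shelah's method of characteristic functions \cite{Sh,AM}. The new point is a way of making the scales indestructible. The interleaved forcing adds functions which are bounded on a club in every limit ordinal of their domain, and the guiding generics are built by hand so that these functions are unbounded along the scales. Then no outer model with the same cardinals can bound the scales.

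In Section \ref{covering} we isolate the combinatorial statement and show that it implies covering. Section \ref{guiding} introduces the interleaved forcing and its guiding generics, and Section \ref{ground} prepares the ground model. Theorems \ref{main} and \ref{main2} are proved in Section \ref{radin}.

We write $p\leq q$ if $p$ is stronger than $q$. A forcing notion is $\theta$-closed if decreasing sequences of length less than $\theta$ have lower bounds. Inaccessible means strongly inaccessible. An outer model is a larger transitive model of $\ZFC$ with the same ordinals. For strategic closure, reverse Easton iterations and the lifting of embeddings we refer to \cite{C10}.

\section{A covering lemma from indestructible scales}\label{covering}

In this section we give a sufficient condition for clause $(b)$ of Theorem \ref{main}. Let
\[
C=\{\aleph_{4\cdot\gamma}:\gamma \text{ an ordinal}\}=\{\aleph_0,\aleph_4,\aleph_8,\dots,\aleph_\omega,\aleph_{\omega+4},\dots\}.
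\]
Each infinite successor cardinal is $\nu^{+i}$ for unique $\nu\in C$ and $1\leq i\leq 4$. When a singular cardinal $\chi$ is fixed, ``for large $\nu$'' means ``for all $\nu$ in some final segment of $C\cap\chi$''.

\begin{definition}\label{rigid}
Let $\chi$ be singular, and set $\Lambda_2=\chi^{++}$ and $\Lambda_1=\Lambda_3=\Lambda_4=\chi^+$. We call $\chi$ \emph{rigid} if for $1\leq i\leq 4$ there are functions $f^i_\xi\in\prod_{\nu\in C\cap\chi}\nu^{+i}$, $\xi<\Lambda_i$, and functions $c^i_\nu$ with domain $\nu^{+i}$, $\nu\in C\cap\chi$, such that:
\begin{enumerate}
\item If $\xi<\eta<\Lambda_i$, then $f^i_\xi(\nu)<f^i_\eta(\nu)$ for large $\nu$.
\item If $\xi<\Lambda_i$ and $\cf(\chi)<\cf(\xi)<\chi$, then there is a club $E\subseteq\xi$ such that for large $\nu$, the sequence $\langle f^i_\eta(\nu):\eta\in E\rangle$ is strictly increasing with supremum $f^i_\xi(\nu)$.
\item Let $i\in\{1,2\}$. Every $\beta<\nu^{+i}$ of uncountable cofinality has a club subset on which $c^i_\nu$ is one-to-one. Also, $\Lambda_i$ has a partition into fewer than $\Lambda_i$ pieces such that if $\xi,\eta$ are in the same piece, then $c^i_\nu(f^i_\xi(\nu))=c^i_\nu(f^i_\eta(\nu))$ for large $\nu$.
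\item Let $(i,k)$ be $(3,1)$ or $(4,3)$. Then $c^i_\nu:\nu^{+i}\to\nu^{+k}$, and every limit ordinal $\beta<\nu^{+i}$ has a club subset on which $c^i_\nu$ is bounded below $\nu^{+k}$. Also, if $\xi<\chi^+$, then $c^i_\nu(f^i_\xi(\nu))=f^k_\xi(\nu)$ for large $\nu$.
\end{enumerate}
\end{definition}

The definition does not ask that the sequences be cofinal in their products. For this reason the same objects witness rigidity in every outer model with the same cardinals and cofinalities. We now show that the sequences are cofinal all the same. We use Shelah's theorem on exact upper bounds, in the following form.

\begin{fact}[{\cite[Theorem 2.15]{AM}}]\label{eub}
Let $D$ be an ultrafilter on an infinite set $A$, let $\theta=|A|^+$, and let $\langle f_\xi:\xi<\Lambda\rangle$ be a $<_D$-increasing sequence of ordinal functions on $A$, where $\Lambda>\theta$ is regular. Suppose that every unbounded subset of $\Lambda$ has a subset $X$ of order type $\theta$ for which there are $Z_\xi\in D$, $\xi\in X$, with $f_\xi(a)<f_\eta(a)$ whenever $\xi<\eta$ are in $X$ and $a\in Z_\xi\cap Z_\eta$. Then the sequence has a $<_D$-upper bound $h$ such that every $u<_Dh$ is $<_D$-below some $f_\xi$, and $\cf(h(a))\geq\theta$ for $D$-almost all $a$.
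\end{fact}

\begin{lemma}\label{cofinal}
Let $\chi$ be rigid, with witnesses as above. Let $A\subseteq C\cap\chi$ be unbounded in $\chi$ with $|A|<\chi$, and let $1\leq i\leq4$. For every $g\in\prod_{\nu\in A}\nu^{+i}$ there is $\xi<\Lambda_i$ such that $g(\nu)<f^i_\xi(\nu)$ for large $\nu\in A$.
\end{lemma}

\begin{proof}
We argue by induction on $i$, and write $f_\xi$ for $f^i_\xi\restriction A$. Suppose $g$ is a counterexample. The sets $\{\nu\in A:f_\xi(\nu)\leq g(\nu)\}$ are unbounded, and they decrease modulo bounded sets. So there is an ultrafilter $D$ on $A$ which contains all of them and all final segments of $A$. Let $\theta=|A|^+$, and note that $\cf(\chi)<\theta<\chi$.

We check the hypothesis of Fact \ref{eub}. Given an unbounded $X'\subseteq\Lambda_i$, take a limit point $\xi$ of $X'$ of cofinality $\theta$, and let $E$ be as in clause (2). Choose increasing sequences $\eta_\epsilon\in E$ and $\xi_\epsilon\in X'$, $\epsilon<\theta$, with $\eta_\epsilon<\xi_\epsilon<\eta_{\epsilon+1}$. For $Z_{\xi_\epsilon}$ take the set of $\nu\in A$ which are large in the sense of (2) and satisfy $f_{\eta_\epsilon}(\nu)<f_{\xi_\epsilon}(\nu)<f_{\eta_{\epsilon+1}}(\nu)$.

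Let $h$ be given by Fact \ref{eub}. As $g$ is a $\leq_D$-upper bound, $h\leq_Dg$. So we may assume that each $h(\nu)$ is an ordinal below $\nu^{+i}$ of uncountable cofinality. Let $E_\nu\subseteq h(\nu)$ be a club as in clause (3) if $i\leq2$, and as in clause (4) if $i\geq3$.

\begin{claim}
The set $S$ of all $\xi<\Lambda_i$ such that $f_\xi(\nu)\in E_\nu$ for $D$-almost all $\nu$ is unbounded in $\Lambda_i$.
\end{claim}

\begin{proof}
For $\eta<\Lambda_i$ let $u_\eta(\nu)$ be the least element of $E_\nu$ above $f_\eta(\nu)$. This is defined almost everywhere and $u_\eta<_Dh$, so there is $\eta'<\Lambda_i$ with $u_\eta<_Df_{\eta'}$. We show that $S$ contains every $\xi$ of cofinality $\theta$ which is closed under $\eta\mapsto\eta'$.

Let $E\subseteq\xi$ be as in (2), and suppose $\xi\notin S$. For almost all $\nu$, $f_\xi(\nu)$ is a limit ordinal in $h(\nu)\setminus E_\nu$, and so $E_\nu\cap f_\xi(\nu)\subseteq f_\eta(\nu)$ for some $\eta\in E$. Since $\cf(\xi)>|A|$, a single $\eta\in E$ works for almost all $\nu$. Then $f_\xi<_Du_\eta<_Df_{\eta'}$, which contradicts $\eta'<\xi$.
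\end{proof}

Suppose $i\leq2$. Pick $\xi<\eta$ in $S$ which lie in the same piece of the partition from (3). For almost all $\nu$, the ordinals $f_\xi(\nu)$ and $f_\eta(\nu)$ are distinct elements of $E_\nu$ at which $c^i_\nu$ takes the same value. This is impossible.

Suppose $i\geq3$, and let $k<i$ be as in (4). Let $u(\nu)=\sup c^i_\nu[E_\nu]<\nu^{+k}$. By the induction hypothesis and (1), there is $\xi\in S$ with $u<_Df^k_\xi$. But $f^k_\xi(\nu)=c^i_\nu(f_\xi(\nu))\leq u(\nu)$ for almost all $\nu$, and again we have a contradiction.
\end{proof}

\begin{theorem}\label{cover}
Suppose that in $V$ every uncountable limit cardinal is singular and rigid. Let $W$ be an outer model of $V$ with the same cardinals. Then every infinite set of ordinals $x\in W$ is contained in a set in $V$ of size $|x|$.
\end{theorem}

\begin{proof}
In both models the uncountable regular cardinals are exactly the successor cardinals. So the two models have the same cofinalities, and Lemma \ref{cofinal} applies in $W$ to witnesses of rigidity which are chosen in $V$.

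Let $\chi$ be the least size of a set in $V$ which contains $x$, and assume towards a contradiction that $\chi>|x|$. Using a bijection from $V$, we may suppose that $x\subseteq\chi$. Then $x$ is unbounded in $\chi$, so $\chi$ is singular. In $V$, fix witnesses to its rigidity, and let $\mathfrak A$ be $(H(\chi^{+3}),\in)$ expanded by a well-ordering and by constants for $\chi$ and the witnesses. Fix a regular $\theta$ with $|x|,\cf(\chi)<\theta<\chi$.

In $W$ we build a continuous increasing chain $\langle N_\epsilon:\epsilon<\theta\rangle$ of elementary submodels of $\mathfrak A$ of size $\theta$, with $x\cup\theta\subseteq N_0$. We put $\sup(N_\epsilon\cap\rho)$ into $N_{\epsilon+1}$ for every regular $\rho\in N_\epsilon$ above $\theta$. Using Lemma \ref{cofinal}, we also put into $N_{\epsilon+1}$ ordinals $\xi^i_\epsilon<\Lambda_i$ such that
\[
\sup(N_\epsilon\cap\nu^{+i})<f^i_{\xi^i_\epsilon}(\nu)\quad\text{for large }\nu\in N_\epsilon.
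\]
Let $N$ be the union of the chain and $\xi^i=\sup(N\cap\Lambda_i)$. For every regular $\rho\in N$ above $\theta$, the ordinal $\sup(N\cap\rho)$ has cofinality $\theta$ and has a club subset which is contained in $N$.

\begin{claim}\label{char}
There is $\chi_0\in C\cap(\theta,\chi)$ such that $\sup(N\cap\nu^{+i})=f^i_{\xi^i}(\nu)$ whenever $\nu\in N\cap C\cap[\chi_0,\chi)$ and $1\leq i\leq4$.
\end{claim}

\begin{proof}
Fix $i$, and let $E\subseteq\xi^i$ be as in (2). The set $E\cap N$ is cofinal in $\xi^i$, and $f^i_\eta(\nu)\in N$ when $\eta,\nu\in N$. So $f^i_{\xi^i}(\nu)\leq\sup(N\cap\nu^{+i})$ for large $\nu\in N$. On the other hand, for each $\epsilon$ we have $\sup(N_\epsilon\cap\nu^{+i})<f^i_{\xi^i}(\nu)$ for large $\nu\in N_\epsilon$. As $\cf(\chi)<\theta$, one final segment works for unboundedly many $\epsilon$. This gives the reverse inequality.
\end{proof}

Now work in $V$. Take $Y\prec\mathfrak A$ of size $\chi_0$ with $\chi_0\subseteq Y$, such that whenever $\nu\in Y\cap C\cap\chi$ and $f^i_{\xi^i}(\nu)$ has cofinality $\theta$, some club subset of $f^i_{\xi^i}(\nu)$ is contained in $Y$. Let $P=N\cap Y$, so that $P\prec\mathfrak A$. We prove by induction on cardinals $\rho\in P$, $\rho\leq\chi$, that $N\cap\rho\subseteq P$.

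This is clear for $\rho\leq\chi_0$. Let $\rho>\chi_0$. We first note that $P\cap\rho$ is cofinal in $N\cap\rho$. If $\rho=\nu^{+i}$, then $\nu\in P$ and $\nu\geq\chi_0$, so by Claim \ref{char} each of $N$ and $Y$ contains a club subset of $\sup(N\cap\rho)$. If $\rho$ is singular, then $P$ contains an increasing cofinal map from $\cf(\rho)$ into $\rho$, and $N\cap\cf(\rho)\subseteq P$ by the induction hypothesis. Now given $\alpha\in N\cap\rho$, take $\beta\in P\cap\rho$ above $\alpha$ and a bijection $e:|\beta|\to\beta$ in $P$. Then $e^{-1}(\alpha)\in N\cap|\beta|\subseteq P$, and so $\alpha\in P$.

For $\rho=\chi$ we get $x\subseteq Y$, which contradicts the minimality of $\chi$.
\end{proof}

\section{Collapsing forcing notions and marked guiding generics}\label{guiding}

Clause (3) of Definition \ref{rigid} will come from square sequences in the ground model. In this section we define the forcing notion which is responsible for clause (4).

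\begin{definition}
Let $\nu$ be $\omega$ or inaccessible, let $\lambda>\nu$ be inaccessible, and set $\mu=\nu^{+3}$. A condition in $\QQ(\nu,\lambda)$ is a triple $(a,b,e)$ such that:
\begin{enumerate}
\item $a:\gamma\to\nu^+$ for some $\gamma<\mu$, and every $\beta\leq\gamma$ with $\cf(\beta)>\nu$ has a club subset on which $a$ is $0$.
\item $b$ is a partial function from $\lambda$ to $\mu$ of size less than $\mu$.
\item $e$ is a function of size less than $\mu$ whose domain consists of ordinals $\beta<\lambda$ with $\cf(\beta)\geq\mu$. Each $e(\beta)$ is a closed subset of $\beta$ on which $b$ is defined and equal to $0$.
\end{enumerate}
We let $(a',b',e')\leq(a,b,e)$ if $a'\supseteq a$, $b'\supseteq b$, $\dom(e')\supseteq\dom(e)$, and for each $\beta\in\dom(e)$, the set $e'(\beta)$ contains $e(\beta)$ and all of its new elements are above all elements of $\dom(b)\cap\beta$.
\end{definition}

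Note that $\QQ(\nu,\lambda)\subseteq V_\lambda$, and that $\QQ(\nu,\lambda')=\QQ(\nu,\lambda)\cap V_{\lambda'}$ for inaccessible $\lambda'\in(\nu,\lambda)$.

\begin{lemma}\label{Q}
$(a)$ $\QQ(\nu,\lambda)$ is $\nu^+$-closed and $(\nu^{++}+1)$-strategically closed.

$(b)$ Among any $\lambda$ conditions there are $\lambda$ pairwise compatible ones.

$(c)$ A generic filter collapses all cardinals in $(\mu,\lambda)$ and yields total functions $a:\mu\to\nu^+$ and $b:\lambda\to\mu$. Every limit $\beta<\mu$ has a club subset on which $a$ is bounded below $\nu^+$, and every limit $\beta<\lambda$ has a club subset on which $b$ is bounded below $\mu$.
\end{lemma}

\begin{proof}
$(a)$ The forcing is the product of its $a$-part and its $(b,e)$-part. In the $a$-part, the union of a chain of size at most $\nu$ is a condition. In the longer game, the player who moves at even stages takes the union of the earlier moves and appends the value $0$. At each limit stage, the positions of these values form a club in the domain of the union.

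The $(b,e)$-part is $\mu$-closed. Let $\langle(b_\epsilon,e_\epsilon)\rangle$ be a decreasing sequence of length less than $\mu$, and take coordinatewise unions. If the sets $e_\epsilon(\beta)$ do not stabilize, then the supremum $\gamma_\beta<\beta$ of their union lies above all elements of $\dom(b_\epsilon)\cap\beta$, for every $\epsilon$. So we can add $\gamma_\beta$ to $e(\beta)$ and set $b(\gamma_\beta)=0$. Doing this for all such $\beta$ gives a lower bound.

$(b)$ By the $\Delta$-system lemma and the inaccessibility of $\lambda$, there are $\lambda$ of the conditions which have the same $a$-part, and whose $b$-parts and $e$-parts agree on common domains. The union of any two of them is a common extension.

$(c)$ Any $a$-part can be extended by zeros, and any point can be added to the domain of a $b$-part. So the generic functions are total. If $\beta<\lambda$ has cofinality at least $\mu$ in the ground model, then by density the union of the sets $e(\beta)$ is a club in $\beta$, of order type at most $\mu$, on which $b$ is $0$. This also gives the collapse. Any other limit $\beta<\lambda$ has a club subset of size less than $\mu$, and $\mu$ remains regular by $(a)$. Similarly, a limit $\beta<\mu$ has a club subset on which $a$ is $0$, or else one of size at most $\nu$.
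\end{proof}

We say that an inaccessible cardinal $\alpha$ has the \emph{slalom property} if there are functions $\varphi_\xi$ on $\alpha$, $\xi<\alpha^+$, with $|\varphi_\xi(\nu)|\leq\nu^{++}$ for inaccessible $\nu$, such that for every $f:\alpha\to V_\alpha$ there is $\xi$ with $f(\nu)\in\varphi_\xi(\nu)$ for all inaccessible $\nu$ in some club subset of $\alpha$. A property of this kind is used to build generics over ultrapowers in \cite{FT}.

\begin{definition}
Let $U$ be a normal measure on $\alpha$ with ultrapower $j:V\to N$, and let $H$ be $\QQ(\alpha,j(\alpha))^N$-generic over $N$, with generic functions $a$ and $b$. We call $H$ \emph{marked} if there are strictly increasing continuous sequences $\langle\mu_\xi:\xi<\alpha^+\rangle$ and $\langle\delta_\xi:\xi<\alpha^+\rangle$ such that
\[
a(\mu_\xi)=\xi\quad\text{and}\quad b(\delta_\xi)=\mu_\xi\qquad\text{for all }\xi<\alpha^+.
\]
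\end{definition}

\begin{lemma}\label{marked}
If $\alpha$ has the slalom property, then for every normal measure $U$ on $\alpha$ there is a marked generic $H\in V$.
\end{lemma}

\begin{proof}
Let $X_\xi=j(\varphi_\xi)(\alpha)$. Then $N\models|X_\xi|\leq\alpha^{++}$, and these sets cover $V_{j(\alpha)}^N$. By Lemma \ref{Q}$(b)$, every maximal antichain of $\QQ(\alpha,j(\alpha))^N$ which lies in $N$ belongs to some $X_\xi$.

We define the two sequences together with decreasing conditions $q_\xi=(a_\xi,b_\xi,e_\xi)$, $\xi<\alpha^+$, so that $\dom(a_\xi)=\mu_\xi$ and $\dom(b_\xi)\cup\dom(e_\xi)\subseteq\delta_\xi<j(\alpha)$. Start with the empty condition. Given $q_\xi$, first extend it by $a(\mu_\xi)=\xi$ and $b(\delta_\xi)=\mu_\xi$. Then use strategic closure in $N$ to extend it to a condition $q_{\xi+1}$ which is below a member of each maximal antichain in $X_\xi$, and choose $\delta_{\xi+1}$ large enough.

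At a limit $\xi$, the construction so far belongs to $N$, as $N$ is closed under $\alpha$-sequences. Let $\mu_\xi$ and $\delta_\xi$ be the suprema, and let $q_\xi$ be the lower bound from the proof of Lemma \ref{Q}$(a)$. Each point $\gamma_\beta$ added there is below $\beta$, and hence below $\delta_\xi$. The conditions $q_\xi$ generate the required filter.
\end{proof}

We will use the pair $(U,H)$ through a filter. Let
\[
Y_\alpha=\{(\nu,q):\nu<\alpha\text{ is inaccessible and }q\in\QQ(\nu,\alpha)\}.
\]
A set $B\subseteq Y_\alpha$ is \emph{open} if it is closed under strengthening the second coordinate. For such $B$, let $B^\perp$ be the open set of those $(\nu,q)$ for which no $q'\leq q$ has $(\nu,q')\in B$. Let $\cU(U,H)$ be the set of all open $B$ such that $(\alpha,q)\in j(B)$ for some $q\in H$. Equivalently, there is a function $h$ with $[h]_U\in H$ and $(\nu,h(\nu))\in B$ for $U$-almost all $\nu$.

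\begin{lemma}\label{filter}
Let $\cU=\cU(U,H)$.

$(a)$ $\cU$ is a proper filter of open sets, and it contains $\{(\nu,q)\in Y_\alpha:\nu\in X\}$ for every $X\in U$.

$(b)$ For every open $B$, either $B\in\cU$ or $B^\perp\in\cU$.

$(c)$ If $B_s\in\cU$ for $s\in V_\alpha$, then the diagonal intersection $\{(\nu,q):(\nu,q)\in B_s\text{ for all }s\in V_\nu\}$ is in $\cU$. In particular, $\cU$ is $\alpha$-complete.
\end{lemma}

\begin{proof}
$(a)$ is clear, and $(b)$ follows from the genericity of $H$. For $(c)$, the sequence of the sets $O_s=\{q:(\alpha,q)\in j(B_s)\}$, $s\in V_\alpha$, is in $N$. By closure and genericity, there is $q\in H$ which, for each $s$, belongs to $O_s$ or has no extension in $O_s$. Since $H$ meets every $O_s$, this $q$ belongs to all of them.
\end{proof}

\section{Preparing the ground model}\label{ground}

Throughout this section $\GCH$ holds in $V$ and $\kappa$ is $\kappa^{+3}$-supercompact. We produce a model with a long coherent sequence of filters of the form $\cU(U,H)$.

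For inaccessible $\alpha$ we use a variant of localization forcing (compare \cite{BBFM}). A condition is a triple $(c,\sigma,F)$, where $c\subseteq\alpha$ is closed and bounded, $\sigma$ assigns to each inaccessible $\nu\in c$ a subset of $V_\alpha$ of size at most $\nu^{++}$, and $F$ is a set of fewer than $\alpha$ functions from $\alpha$ to $V_\alpha$. We call $(c,\sigma)$ the stem. We let $(c',\sigma',F')\leq(c,\sigma,F)$ if $c'$ end-extends $c$, $\sigma'\supseteq\sigma$, $F'\supseteq F$, and every $\nu\in c'\setminus c$ satisfies $|F|\leq\nu$ and, if $\nu$ is inaccessible, $\{f(\nu):f\in F\}\subseteq\sigma'(\nu)$.

This forcing is $\alpha$-closed. Indeed, if the sets $c$ along a decreasing sequence do not stabilize and their union has supremum $\nu$, then the union of the sets $F$ has size at most $\nu$, so $\nu$ can be added to the stem.

Suppose $\GCH$ holds from $\alpha$ on. Let $\mathbb L_\alpha$ be the iteration of this forcing of length $\alpha^{++}+\alpha^+$, with supports of size less than $\alpha$. The conditions all of whose stems are ground model objects are dense. To see this, decide the stems repeatedly in $\omega$ steps, and note that the new top points have cofinality $\omega$, so that no value of $\sigma$ is needed at them. We use only such conditions. Two of them are compatible if their stems agree on the common part of their supports. So $\mathbb L_\alpha$ is $\alpha$-closed and $\alpha^+$-c.c., has a dense subset of size $\alpha^{++}$, and forces $2^\alpha=\alpha^{++}$. Each $f:\alpha\to V_\alpha$ appears at an intermediate stage, so the last $\alpha^+$ generic functions $\sigma$ witness the slalom property.

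Let $\mathbb S_\alpha$ be the product of the usual forcing notions which add $\square_\alpha$ and $\square_{\alpha^+}$ by initial segments. It is $(\alpha+1)$-strategically closed, has size $\alpha^{++}$ and preserves cardinals. After forcing with $\mathbb S_\alpha$, the poset $\mathbb L_\alpha$ is still $\alpha^+$-c.c. Hence every subset of $\alpha$ added by $\mathbb S_\alpha\times\mathbb L_\alpha$ is added by $\mathbb L_\alpha$ alone.

Let $G$ be generic for the reverse Easton iteration of length $\kappa$ which uses $\mathbb S_\alpha\times\mathbb L_\alpha$ at each inaccessible $\alpha<\kappa$. By the usual factoring, inaccessible cardinals are preserved, and in $V[G]$ every inaccessible $\alpha<\kappa$ satisfies
\begin{equation}\label{prep}
2^\alpha=\alpha^{++},\quad\square_\alpha,\quad\square_{\alpha^+},\quad\text{and the slalom property.}
\end{equation}
For such $\alpha$ and $i=1,2$, fix a square sequence $\langle C_\beta\rangle$ on $\alpha^{+i}$. Let $c^i_\alpha(\beta)=\otp(C_\beta)$ for limit $\beta<\alpha^{+i}$, and let $c^i_\alpha(\beta)=0$ otherwise. Then $c^i_\alpha$ takes fewer than $\alpha^{+i}$ values, and it is one-to-one on the set of limit points of each $C_\beta$.

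In $V[G]$, fix a well-ordering of $V_\kappa$. By recursion on inaccessible $\alpha<\kappa$ we define an ordinal $o(\alpha)\leq\alpha^+$ and filters $\cU(\alpha,\beta)$ for $\beta<o(\alpha)$. Let
\[
d(\nu)=(\langle\cU(\nu,\gamma):\gamma<o(\nu)\rangle,\ c^1_\nu,\ c^2_\nu).
\]
At step $\beta<\alpha^+$ we look for a normal measure $U$ on $\alpha$ such that
\begin{equation}\label{coh}
[d\restriction\alpha]_U=(\langle\cU(\alpha,\gamma):\gamma<\beta\rangle,\ c^1_\alpha,\ c^2_\alpha).
\end{equation}
If there is none, we set $o(\alpha)=\beta$. Otherwise we let $U(\alpha,\beta)$ be the least one, we let $H(\alpha,\beta)$ be the least marked generic for it, which exists by Lemma \ref{marked}, and we set $\cU(\alpha,\beta)=\cU(U(\alpha,\beta),H(\alpha,\beta))$. If the process does not stop, then $o(\alpha)=\alpha^+$.

\begin{lemma}\label{long}
In $V[G]$ there is $\alpha<\kappa$ with $o(\alpha)=\alpha^+$.
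\end{lemma}

\begin{proof}
Let $j:V\to M$ be the ultrapower by a normal fine measure on $P_\kappa(\kappa^{+3})$, and let $S\times g$ be $\mathbb S_\kappa\times\mathbb L_\kappa$-generic over $V[G]$. We work in $V[G][S][g]$ and follow Silver's argument. The model $M[G][S][g]$ is closed under $\kappa^{+3}$-sequences. The rest of the iteration up to $j(\kappa)$ is strategically closed there up to the next inaccessible, and it has only $\kappa^{+4}$ dense sets in that model. So we can build a generic for it and lift $j$ to $j:V[G]\to M[j(G)]$. The model $M[j(G)]$ is again closed under $\kappa^{+3}$-sequences, and so it contains $j[g]$.

For a coordinate $\zeta$ of $\mathbb L_\kappa$, let $(c_\zeta,\sigma_\zeta)$ be the union of the stems at $\zeta$ of the conditions in $g$. Let $\dot F_\zeta$ name the union of the third components of $j(p)(j(\zeta))$, for $p\in g$; it is forced to have size at most $\kappa^{++}$. Let $m\in j(\mathbb L_\kappa)$ have the ordinals $j(\zeta)$ as its support, with
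\[
m(j(\zeta))=\bigl(c_\zeta\cup\{\kappa\},\ \sigma_\zeta\cup\{(\kappa,\{f(\kappa):f\in\dot F_\zeta\})\},\ \dot F_\zeta\bigr).
\]
Induction on the coordinates shows that $m\leq j(p)$ for all $p\in g$. Indeed, the requirement at the new point $\kappa$ holds by definition, and the requirement at a new point $\nu<\kappa$ holds because $\nu$ is in the stem of some $p'\leq p$ in $g$. Building a generic below $m$, again in $\kappa^{+4}$ steps, we lift $j$ to $V[G][g]$.

The models $V[G][g]$, $V[G][S][g]$ and $M[j(G)]$ have the same $V_{\kappa+1}$. So $U=\{X\subseteq\kappa:\kappa\in j(X)\}$ is a normal measure, and as it has size $\kappa^{++}$, it belongs to $M[j(G)]$. Suppose that in $M[j(G)]$ the recursion gives $o(\kappa)=\beta<\kappa^+$. Let $N$ be the transitive ultrapower of $V_\kappa$ by $U$, and let $k([f]_U)=j(f)(\kappa)$. This is an elementary map from $N$ into $V_{j(\kappa)}^{M[j(G)]}$.

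The map $k$ fixes $V_{\kappa+1}\in N$ and each of its elements, and hence it fixes each relation on $V_{\kappa+1}$ which lies in $N$. Since $N\models2^\kappa=\kappa^{++}$, it follows that $k$ fixes all ordinals up to and including $(\kappa^{++})^N$. So $k$ fixes $[d]_U$, that is, $[d]_U=j(d)(\kappa)$. This says that in $M[j(G)]$ the measure $U$ satisfies \eqref{coh} at step $\beta$, which is a contradiction. Thus $o(\kappa)=\kappa^+$ in $M[j(G)]$, and the lemma follows by elementarity.
\end{proof}

\section{Foreman's principle at all singular cardinals}\label{radin}

We now prove Theorems \ref{main} and \ref{main2}. Subsection \ref{basic} defines the Radin forcing and determines the cardinals of its extension. Subsection \ref{regular} shows that the top cardinal stays regular. These arguments adapt the standard ones (see \cite{C92,G}), and we give them in full because our interleaved forcing is not the usual one. In Subsection \ref{final} we verify rigidity.

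From now on $V$ denotes the model $V[G]$ of Section \ref{ground}, and $\kappa$ denotes the least $\alpha$ with $o(\alpha)=\alpha^+$. For inaccessible $\alpha\leq\kappa$, let $\cF_\alpha$ be the set of open subsets of $Y_\alpha$ which belong to $\cU(\alpha,\beta)$ for all $\beta<o(\alpha)$. Thus $\emptyset\in\cF_\alpha$ if and only if $o(\alpha)=0$. By \eqref{coh} and normality, the following hold for $\beta<o(\alpha)$, where ``almost all'' refers to $U(\alpha,\beta)$:
\begin{enumerate}
\item[(C1)] If $B\in\cU(\alpha,\gamma)$ for all $\gamma<\beta$, then $B\cap V_\nu\in\cF_\nu$ for almost all $\nu$.
\item[(C2)] If $B\in\cU(\alpha,\gamma)$ for some $\gamma<\beta$, then for almost all $\nu$ there is $\gamma'<o(\nu)$ with $B\cap V_\nu\in\cU(\nu,\gamma')$.
\item[(C3)] If $B_\nu\in\cF_\nu$ for almost all $\nu$, then there is an open set $B$, which is in $\cU(\alpha,\gamma)$ for all $\gamma<\beta$, such that $B_\nu=B\cap V_\nu$ for almost all $\nu$.
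\end{enumerate}
For an open set $B$ let $\widehat B=\{(\nu,q)\in B:B\cap V_\nu\in\cF_\nu\}$. By (C1), if $B\in\cU(\alpha,\gamma)$ for all $\gamma<\beta$, then the same is true of $\widehat B$.

\subsection{The Radin forcing and its first properties}\label{basic}

\begin{definition}
Let $\gamma<\delta\leq\kappa$, where $\delta$ is inaccessible and $\gamma$ is $\omega$ or inaccessible. A condition in $\RR(\gamma,\delta)$ is a finite sequence
\[
p=\langle q_{\alpha_0},(\alpha_1,B_{\alpha_1}),q_{\alpha_1},\dots,q_{\alpha_{n-1}},(\alpha_n,B_{\alpha_n})\rangle,
\]
where $\gamma=\alpha_0<\dots<\alpha_n=\delta$, each $\alpha_{l+1}$ is inaccessible, $q_{\alpha_l}\in\QQ(\alpha_l,\alpha_{l+1})$ and $B_{\alpha_{l+1}}\in\cF_{\alpha_{l+1}}$. We call the $\alpha_l$ the \emph{points} of $p$, and $B_{\alpha_l}$ the \emph{constraint} at $\alpha_l$. We let $p'\leq p$ if:
\begin{enumerate}
\item Each point $\alpha$ of $p$ is a point of $p'$, with $q'_\alpha\leq q_\alpha$ if $\alpha<\delta$, and $B'_\alpha\subseteq B_\alpha$ if $\alpha>\gamma$.
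\item If $\nu$ is a new point of $p'$ and $\alpha$ is the least point of $p$ above $\nu$, then $(\nu,q'_\nu)\in B_\alpha$ and $B'_\nu\subseteq B_\alpha$.
\end{enumerate}
If there are no new points, then $p'$ is a \emph{direct extension} of $p$, and we write $p'\leq^*p$. Finally, $\RR=\RR(\omega,\kappa)$.
\end{definition}

The \emph{stem} of $p$ is the sequence $s\in V_\delta$ obtained by deleting its last term, and we write $p=(s,B_\delta)$. Conditions with the same stem are compatible. So $\RR(\gamma,\delta)$ is $\delta^+$-c.c., and by \eqref{prep} it has size at most $\delta^{++}$. If $\alpha<\delta$ is a point of $p$, then $p$ splits into $p_0\in\RR(\gamma,\alpha)$ and $p_1\in\RR(\alpha,\delta)$, and the forcing below $p$ is the product of the forcings below $p_0$ and $p_1$. Here $\RR(\gamma,\gamma)$ is trivial.

We will often \emph{insert a pair} below a point $\alpha$ of $p$. Given $Z\in\cU(\alpha,\beta)$, by (C1) there are pairs $(\nu,q)\in Z\cap\widehat{B_\alpha}$ with $\nu$ arbitrarily large below $\alpha$. If $\nu$ is large enough, then placing $(\nu,B_\alpha\cap V_\nu),q$ immediately before $(\alpha,B_\alpha)$ gives an extension of $p$.

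\begin{lemma}\label{prikry1}
Let $p\in\RR(\gamma,\delta)$ have no points other than $\gamma$ and $\delta$. Then every statement $\phi$ of the forcing language is decided by a direct extension of $p$.
\end{lemma}

\begin{proof}
Call a stem $s$ \emph{positive} if $(s,B_s)\Vdash\phi$ for some $B_s\in\cF_\delta$. Let $B^0$ be the diagonal intersection of such witnesses. Then $(s,B^0)\Vdash\phi$ for every positive $s$. Indeed, an extension of $(s,B^0)$ becomes an extension of $(s,B_s)$ once we remove the pairs $(\nu,q)$ with $s\notin V_\nu$ from its constraints above the points of $s$.

Let $Z_s$ be the open set of all $(\nu,q)$ such that $s^\frown\langle(\nu,B_\nu),q\rangle$ is a positive stem for some $B_\nu\in\cF_\nu$.

\begin{claim}
If $Z_s\in\cU(\delta,\beta)$ for some $\beta<o(\delta)$, then $s$ is positive.
\end{claim}

\begin{proof}
By (C3), there are $X\in U(\delta,\beta)$, a function $h$ representing a member of $H(\delta,\beta)$, and an open set $B^<$ which is in $\cU(\delta,\beta')$ for all $\beta'<\beta$, such that
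\[
s_\nu=s^\frown\langle(\nu,B^<\cap V_\nu),h(\nu)\rangle
\]
is a positive stem for every $\nu\in X$. Let
\begin{align*}
B^=&=\{(\nu,q)\in Y_\delta:\nu\in X\text{ and }q\leq h(\nu)\},\\
B^>&=\{(\nu,q)\in Y_\delta:B^=\cap V_\nu\in\cU(\nu,\beta')\text{ for some }\beta'<o(\nu)\}.
\end{align*}
The sets $\widehat{B^<}$, $B^=$ and $B^>$ belong to $\cU(\delta,\beta')$ for $\beta'<\beta$, $\beta'=\beta$ and $\beta'>\beta$ respectively, the last by (C2). So $B^*=B^0\cap(\widehat{B^<}\cup B^=\cup B^>)$ is in $\cF_\delta$. We show that every $r\leq(s,B^*)$ has an extension which forces $\phi$.

Let $\nu$ be the first point of $r$ above the points of $s$ such that $\nu=\delta$ or $(\nu,q^r_\nu)\notin\widehat{B^<}$. If $\nu=\delta$ or $(\nu,q^r_\nu)\in B^>$, then we can insert a pair from $B^=$ below $\nu$. So after extending $r$ and changing $\nu$, we have $(\nu,q^r_\nu)\in B^=$, while all pairs of $r$ between the points of $s$ and $\nu$ are in $\widehat{B^<}$. We may therefore intersect the constraints at these points, and at $\nu$, with $B^<$. The resulting condition extends $(s_\nu,B^0)$, and so it forces $\phi$.
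\end{proof}

The same applies to $\neg\phi$. Call a stem \emph{undecided} if no condition with this stem decides $\phi$. By the claim and Lemma \ref{filter}$(b)$, for each undecided $s$ there is $B'_s\in\cF_\delta$ such that all stems $s^\frown\langle(\nu,B_\nu),q\rangle$ with $(\nu,q)\in B'_s$ are undecided. Let $B^1$ be the diagonal intersection of these sets, and write $p=(\langle q\rangle,B)$. If the lemma fails, then $\langle q'\rangle$ is undecided for every $q'\leq q$. By induction on its initial segments, the stem of every extension of $(\langle q\rangle,B\cap B^1)$ is then undecided, which is absurd.
\end{proof}

\begin{lemma}\label{prikry}
Let $p\in\RR(\gamma,\delta)$.

$(a)$ Every statement of the forcing language is decided by a direct extension of $p$.

$(b)$ Let $p$ split at a point $\alpha<\delta$ into $(p_0,p_1)$, and let $\phi_\xi$, $\xi<\alpha^{++}$, be statements. Then there is $u\leq^*p_1$ such that for each $\xi$, the set of $r$ for which $(r,u)$ decides $\phi_\xi$ is dense below $p_0$.
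\end{lemma}

\begin{proof}
We first prove $(b)$, assuming $(a)$ for all direct extensions of $p_1$. By Lemmas \ref{Q} and \ref{filter}, the order $\leq^*$ is $(\alpha^{++}+1)$-strategically closed below $p_1$. As $|\RR(\gamma,\alpha)|\leq\alpha^{++}$, there is $u\leq^*p_1$ which, for all $r\leq p_0$ and all $\xi$, decides whether $r$ forces $\phi_\xi$, and whether $r$ forces $\neg\phi_\xi$, over the extension by $\RR(\alpha,\delta)$. If $u'\leq u$ and $(r,u')$ decides $\phi_\xi$, then so does $(r,u)$. This gives $(b)$.

Now we prove $(a)$ by induction on the number of points. Lemma \ref{prikry1} is the first case. Otherwise split $p$ at its last point below $\delta$. By Lemma \ref{prikry1} and the previous paragraph, there is $u$ as in $(b)$ for the given statement $\phi$. Below $(p_0,u)$, $\phi$ is equivalent to the statement that the generic for the first factor contains some $r$ with $(r,u)\Vdash\phi$. By the induction hypothesis, a direct extension of $p_0$ decides this. So $(a)$ holds, and hence so does $(b)$.
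\end{proof}

Let $K$ be $\RR$-generic over $V$, and let $C_K$ be the set of all points below $\kappa$ of conditions in $K$. For $\nu\in C_K$ let $K_\nu=\{q^p_\nu:p\in K\text{ and }\nu\text{ is a point of }p\}$.

\begin{lemma}\label{structure}
$(a)$ $C_K$ is a club in $\kappa$. Its limit points are exactly its uncountable members $\chi$ with $o(\chi)>0$.

$(b)$ If $\nu<\nu'$ are consecutive members of $C_K$, then $K_\nu$ generates a $\QQ(\nu,\nu')$-generic filter over $V$.

$(c)$ Let $\chi<\kappa$ be a limit point of $C_K$, and let $B\in\cF_\chi$. Then for all large enough $\nu\in C_K\cap\chi$ there is $q\in K_\nu$ with $(\nu,q)\in B$.

$(d)$ The infinite cardinals of $V[K]$ below $\kappa$ are the ordinals $(\nu^{+i})^V$ for $\nu\in C_K$ and $i\leq3$. For uncountable $\nu\in C_K$ we have $2^\nu=\nu^{++}$ in $V[K]$.
\end{lemma}

\begin{proof}
Let $\alpha>\omega$ be a point of a condition. If $o(\alpha)>0$, then we can insert arbitrarily large points below $\alpha$. If $o(\alpha)=0$, then we can make the constraint at $\alpha$ empty. In either case we can shrink this constraint into any member of $\cF_\alpha$, and in particular we can remove from it all pairs $(\nu,q)$ with $\nu$ below a given ordinal less than $\alpha$. Clauses $(a)$--$(c)$ follow by density.

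For $(d)$, let $\nu<\nu'$ be consecutive members of $C_K$. By Lemma \ref{prikry}$(b)$, every subset of $\nu^{++}$ in $V[K]$ lies in the extension by $\RR(\omega,\nu)$. This forcing is $\nu^+$-c.c.\ and has size at most $\nu^{++}$. So $\nu^+$, $\nu^{++}$ and $\nu^{+3}$ are preserved, and the value of $2^\nu$ follows by counting names. Likewise, every subset of $\nu'$ lies in an extension by $\RR(\omega,\nu)\times\QQ(\nu,\nu')$, which is $\nu'$-c.c.\ by Lemma \ref{Q}$(b)$. So $\nu'$ is preserved, while the cardinals in $(\nu^{+3},\nu')$ are collapsed by $K_\nu$.
\end{proof}

\subsection{Regularity of $\kappa$}\label{regular}

\begin{lemma}\label{kappa}
$\kappa$ is inaccessible in $V[K]$.
\end{lemma}

\begin{proof}
By Lemma \ref{structure}, $\kappa$ is a strong limit cardinal. Suppose $p=(s,B)$ forces that $\dot f:\rho\to\kappa$ is cofinal, where $\rho<\kappa$. For $\xi<\rho$ and a stem $t$ with $(t,B)\leq p$, let $Z_{t,\xi}$ be the open set of all $(\nu,q)$ such that some condition with a stem of the form $t^\frown\langle(\nu,B_\nu),q\rangle$ forces $\dot f(\xi)\geq\nu$.

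For each $\beta<\kappa^+$, some $Z_{t,\xi}$ is in $\cU(\kappa,\beta)$. Otherwise we can insert into $p$ a pair $(\nu,q)$, with $\nu>\rho$, from the diagonal intersection of the sets $Z_{t,\xi}^\perp$. Apply Lemma \ref{prikry}$(b)$ at $\nu$ to the statements ``$\dot f(\xi)\geq\nu$'', and let $u=(\langle q'\rangle,B')$ be the result. Since $\dot f$ is forced to be cofinal, there are $\xi$ and an extension $r=(t,B_\nu)$ of the lower part with $(r,u)\Vdash\dot f(\xi)\geq\nu$. Then $(t,\xi)\in V_\nu$, $q'\leq q$ and $(\nu,q')\in Z_{t,\xi}$, which contradicts the choice of $(\nu,q)$.

So we can fix $t$ and $\xi$ for which $I=\{\beta:Z_{t,\xi}\in\cU(\kappa,\beta)\}$ is unbounded in $\kappa^+$. For $\beta\in I$, (C3) gives a set $X_\beta\in U(\kappa,\beta)$, a function $h_\beta$ representing a member of $H(\kappa,\beta)$, and an open set $B^\beta$ which is in $\cU(\kappa,\gamma)$ for all $\gamma<\beta$, with the following property:
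\begin{equation}\label{high}
\text{for }\nu\in X_\beta,\text{ a condition with stem }t^\frown\langle(\nu,B^\beta\cap V_\nu),h_\beta(\nu)\rangle\text{ forces }\dot f(\xi)\geq\nu.
\end{equation}

For finite $x\subseteq Y_\kappa$ let $I(x)=\{\beta\in I:x\subseteq\widehat{B^\beta}\}$, and call $x$ \emph{good} if $I(x)$ is unbounded in $\kappa^+$. The empty set is good. As there are only $\kappa$ sets $x$, some $\beta^*<\kappa^+$ bounds $I(x)$ for all $x$ which are not good. If $x$ is good, then the open set $\{y:x\cup\{y\}\text{ is good}\}$ contains $\widehat{B^\beta}$ for every $\beta\in I(x)$ above $\beta^*$, and so it is in $\cF_\kappa$. Let $B^\circ$ be the diagonal intersection of these sets.

Take $r\leq(t,B\cap B^\circ)$ which forces $\dot f(\xi)=\eta$ for some $\eta<\kappa$. Let $x$ be the set of pairs $(\nu,q^r_\nu)$, where $\nu<\kappa$ is a point of $r$ above the points of $t$. Adding these pairs in increasing order, we see that $x$ is good. Pick $\beta\in I(x)$, and insert into $r$, below $\kappa$, a pair $(\nu,q)$ with $\eta<\nu\in X_\beta$ and $q\leq h_\beta(\nu)$. We can intersect the constraints at $\nu$ and at the points from $x$ with $B^\beta$. The resulting condition is compatible with the condition in \eqref{high}, and this contradicts $\eta<\nu$.
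\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{main2}}\label{final}

Let $\kappa_0\leq\kappa$ be the least inaccessible cardinal of $V[K]$, and let $V^*=(V[K])_{\kappa_0}$. By Lemma \ref{structure}, $C_K\cap\kappa_0$ is the class $C$ of Section \ref{covering}, as computed in $V^*$. Every uncountable limit cardinal $\chi$ of $V^*$ is a limit point of $C_K$. So it is a strong limit cardinal with $2^\chi=\chi^{++}$, and it is singular by the choice of $\kappa_0$. This proves Theorem \ref{main}$(a)$. By Theorem \ref{cover}, clause $(b)$ follows from the next lemma.

\begin{lemma}
Every singular cardinal $\chi$ of $V^*$ is rigid in $V^*$.
\end{lemma}

\begin{proof}
We have $0<o(\chi)<\chi^+$. Work first in $V$. For $\beta<o(\chi)$, let $N_\beta$ be the ultrapower by $U_\beta=U(\chi,\beta)$, and let $\langle\mu^\beta_\xi\rangle$ and $\langle\delta^\beta_\xi\rangle$ witness that $H(\chi,\beta)$ is marked. By \eqref{coh}, $N_\beta$ computes $\chi^+$ and $\chi^{++}$ correctly, and the measures $U_\beta$ are distinct. As they are normal and there are at most $\chi$ of them, they concentrate on pairwise disjoint sets. So there are functions $f^i_\xi:\chi\to\chi$, $\xi<\Lambda_i$, such that for all $\beta<o(\chi)$ at once,
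\[
[f^1_\xi]_{U_\beta}=\xi,\qquad[f^2_\xi]_{U_\beta}=\xi,\qquad[f^3_\xi]_{U_\beta}=\mu^\beta_\xi,\qquad[f^4_\xi]_{U_\beta}=\delta^\beta_\xi.
\]
We restrict these functions to $C\cap\chi$. The functions $c^1_\nu$ and $c^2_\nu$ were defined in Section \ref{ground}; for $\nu=\omega$ we take the identity. Let $c^3_\nu$ and $c^4_\nu$ be the generic functions $a$ and $b$ given by $K_\nu$. We now check the clauses of Definition \ref{rigid}. By Lemma \ref{structure}$(c)$, a set which belongs to every $U_\beta$ contains all large $\nu$.

Clause (1) holds by {\L}o\'s' theorem. For (2), suppose that $\cf(\chi)<\cf(\xi)<\chi$ in $V^*$. Then $\cf^V(\xi)$ is neither $\chi$ nor $\chi^+$, so in $V$ there is a club $E\subseteq\xi$ of size less than $\chi$. In each $N_\beta$, the function $\nu\mapsto\langle f^i_\eta(\nu):\eta\in E\rangle$ represents a strictly increasing sequence whose terms are the ordinals $[f^i_\eta]_{U_\beta}$, $\eta\in E$. By continuity its supremum is $[f^i_\xi]_{U_\beta}$. So (2) holds as well.

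For (3), partition $\Lambda_i$ according to the value of $c^i_\chi$. By \eqref{coh}, the function $\nu\mapsto c^i_\nu(f^i_\xi(\nu))$ represents $c^i_\chi(\xi)$ in every $N_\beta$, so the partition is as required. The clubs on which $c^i_\nu$ is one-to-one are provided by the square sequences.

The first half of (4) follows from Lemma \ref{Q}$(c)$. For the second half, fix $\xi<\chi^+$. Since each $H(\chi,\beta)$ is marked, the open set
\[
\{(\nu,(a,b,e))\in Y_\chi:\ a(f^3_\xi(\nu))=f^1_\xi(\nu)\text{ and }b(f^4_\xi(\nu))=f^3_\xi(\nu)\}
\]
belongs to $\cF_\chi$. By Lemma \ref{structure}$(c)$, for large $\nu$ we have $c^3_\nu(f^3_\xi(\nu))=f^1_\xi(\nu)$ and $c^4_\nu(f^4_\xi(\nu))=f^3_\xi(\nu)$.

It remains to see that the functions lie in the right products. In $V^*$ we have $f^i_\xi(\nu)<\nu^{+i}$ for large $\nu$. For $i\leq2$ this holds by {\L}o\'s' theorem, and for $i\geq3$ it holds because $f^i_\xi(\nu)\in\dom(c^i_\nu)$. We change the remaining values to $0$. This does not affect (1), (3) or (4). It does not affect (2) either, since there $f^i_\eta(\nu)<f^i_\xi(\nu)<\nu^{+i}$ for all $\eta\in E$ on a single final segment.
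\end{proof}

This proves Theorem \ref{main}. To prove Theorem \ref{main2}, let $W$ be a cardinal preserving generic extension of $V^*$.

$(a)$ By covering, the graph of a $\theta$-sequence of ordinals in $W$ is contained in a set in $V^*$ of size $\theta$. So the sequence is coded over $V^*$ by a subset of $\theta$.

$(b)$ Suppose $\chi$ is singular and $W$ has no new bounded subsets of $\chi$. A set $x\subseteq\chi$ in $W$ is determined by a $\cf(\chi)$-sequence of its initial segments, each of which is in $V^*$. This sequence is in $V^*$ by $(a)$, and hence so is $x$.

$(c)$ Suppose $W\neq V^*$ has no new reals, and let $\lambda$ be least such that there is a new function $x:\lambda\to2$. By $(b)$, $\lambda$ is a successor cardinal. The set $\{x\restriction\alpha:\alpha<\lambda\}$ is contained in a set $y\subseteq{}^{<\lambda}2$ in $V^*$ of size $\lambda$. The closure of $y$ under initial segments is a tree of height and size $\lambda$, and $x$ gives a new cofinal branch of it. \hfill$\Box$

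\end{document}
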